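\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Primes}{\mathbb{P}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\Rings}{\mathcal{R}}
\newcommand{\Cells}{\mathcal{C}}
\newcommand{\Tests}{\mathcal{T}}
\newcommand{\IM}[2]{\equiv^{\mathrm{IM}}_{#1,#2}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\eqs}{eq}

\title{Linear-Algebraic Logics Cannot Beat a Random Assignment}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
The invertible-map equivalences $\IM{k}{\Primes}$ bound the power of rank logic and of every other extension of fixed-point logic by linear-algebraic operators over fields. Dawar, Gr\"adel, and Lichter proved that no fixed $k$ decides isomorphism. Their two structures differ in one twisted edge, their lower bound on $k$ is sub-logarithmic, and they asked whether it can be improved.

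We prove that these equivalences fail up to \emph{polynomial} dimension, and that they fail on structures which are \emph{far apart}. For every $\varepsilon>0$ there are $\delta>0$ and arbitrarily large pairs of $n$-element structures, equivalent in dimension $n^{\delta}$, of each of the following kinds.
\begin{itemize}
\item A satisfiable 3SAT instance, and one in which at most a fraction $7/8+\varepsilon$ of the clauses can be satisfied.
\item A 3XOR instance of value at least $1-\varepsilon$, and one of value at most $1/2+\varepsilon$.
\item Two graphs whose independence numbers differ by a factor of at least $1/\varepsilon$.
\end{itemize}
Thus H\aa stad's optimal inapproximability bounds hold unconditionally for linear-algebraic logic with $n^{\delta}$ variables. The equivalence holds simultaneously over all fields and all commutative rings of positive characteristic at most $n^{\delta}$. The construction and its analysis are self-contained, apart from the parallel repetition theorem.
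\end{abstract}

\section{Invertible-map equivalences and gap problems}
\label{sec:background}

Fixed-point logic with counting (FPC) does not capture polynomial time~\cite{CFI92}, and the standard counterexamples encode systems of linear equations. This has led to logics with built-in linear algebra, such as rank logic~\cite{DGHL09,GP19} and the solvability logics of~\cite{DGHKP13}. Lower bounds for such logics are proved with the invertible-map equivalences of Dawar and Holm~\cite{DH17}. These strengthen the Weisfeiler-Leman method by comparing matrices up to simultaneous similarity. We recall the definition from~\cite{DGP19}, and allow rings as well as fields.

Fix $k\geq 2$ and a class $\Rings$ of commutative rings. We consider pairs $(\mfA,\bar a)$, where $\mfA$ is a finite relational structure of a given vocabulary and size, and $\bar a\in A^k$. Let $P$ be a collection of such pairs and let $\gamma\colon[2m]\to[k]$ be injective. The $A^m\times A^m$ matrix $M_P^{\bar a,\gamma}$ has entry $1$ at $(\bar u,\bar v)$ if substituting $\bar u\bar v$ into the positions $\gamma$ of $\bar a$ gives a member of $P$, and entry $0$ otherwise.

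The refinement starts from the partition into atomic types. In each round, two members $(\mfA,\bar a)$ and $(\mfB,\bar b)$ of a class stay together if, for all $m$, all $\gamma$ and all $\Lambda\in\Rings$, there is an invertible matrix $S$ over $\Lambda$ with
\begin{equation}\label{eq:similar}
  S\cdot M_P^{\bar a,\gamma}=M_P^{\bar b,\gamma}\cdot S
  \qquad\text{for all current classes }P.
\end{equation}
The limit is the relation $\IM{k}{\Rings}$. We write $\mfA\IM{k}{\Rings}\mfB$ if the two structures realise the same classes. When $\Rings$ consists of the finite prime fields, we obtain the usual relation $\IM{k}{\Primes}$.

Call a partition of the disjoint union of $A^k$ and $B^k$ \emph{stable} if it refines atomic types and a round of refinement leaves it unchanged. The matrices of a coarser partition are sums of those of a finer one. So, by induction on the rounds, tuples in the same class of a stable partition are equivalent.

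The infinitary logic $\LA^k(\Primes)$ has $k$ variables and quantifiers for all linear-algebraic operators over finite fields, computable or not. The union of these logics is $\LA^\omega(\Primes)$. We need only the following fact about them.

\begin{theorem}[\cite{DH17,DGP19}]\label{thm:logic}
If $\mfA\IM{k}{\Primes}\mfB$, then $\mfA$ and $\mfB$ satisfy the same sentences of $\LA^k(\Primes)$. Every sentence of FPC or of the rank logic $\mathrm{FPR}^*$ is invariant under $\IM{k}{\Primes}$ for some $k$.
\end{theorem}

We ask how well these logics can \emph{approximate}. An instance of 3SAT or 3XOR is a multiset of clauses or of parity constraints, respectively, each on three distinct Boolean variables. As in~\cite{AD19}, we regard it as a structure whose elements are the variables and the constraints. Three binary relations link a constraint to its first, second, and third variable, and unary relations record its signs or its parity. The \emph{value} $\val(\mfA)$ is the largest fraction of the constraints that one assignment satisfies. A random assignment shows that the value is at least $7/8$ for 3SAT and at least $1/2$ for 3XOR. H\aa stad~\cite{Has01} proved that no better approximation ratio is possible in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

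\section{Lower bounds for exact and approximate problems}
\label{sec:earlier}

Two lines of work lead to our result. The first concerns exact problems. Dawar, Gr\"adel, and Pakusa~\cite{DGP19} showed that Cai-F\"urer-Immerman structures over $\F_p$ resist linear algebra in every other prime characteristic. Lichter~\cite{Lic23} showed that their analogues over $\Z_{2^i}$ resist characteristic~$2$. The two arguments were then combined.

\begin{theorem}[Dawar, Gr\"adel, and Lichter~\cite{DGL21}]\label{thm:DGL}
For every $k$ there are non-isomorphic finite structures $\mfA$ and $\mfB$ with $\mfA\IM{k}{\Primes}\mfB$.
\end{theorem}

These structures have size super-exponential in $k$. They therefore leave room for the possibility, raised in~\cite{DGP19}, that polylogarithmic dimension decides graph isomorphism. They also differ on just one edge of the base graph, and so give no constant gap between optimal values. The recent preprints that separate Choiceless Polynomial Time~\cite{OAI26} and its extension by symmetric choice and rank~\cite{WSC26} from polynomial time likewise address exact problems.

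The second line concerns approximation in counting logic.

\begin{theorem}[Atserias and Dawar~\cite{AD19}]\label{thm:AD}
For every $\varepsilon>0$, counting logic needs $\Omega(n)$ variables to separate satisfiable 3XOR instances from those of value at most $1/2+\varepsilon$, and satisfiable 3SAT instances from those of value at most $7/8+\varepsilon$.
\end{theorem}

Further gaps for FPC were obtained by Tucker-Foltz~\cite{TF21} and by Dawar and Moln\'ar~\cite{DM25}. The starting point of Theorem~\ref{thm:AD} is that counting logic cannot solve linear equations over $\F_2$. Rank logic can, so it needs a different initial gap.

Our main theorem supplies one. Let $\Rings_k$ be the class of commutative rings in which $2$ is invertible or whose characteristic is positive and at most $k$. It contains all fields, so $\IM{k}{\Rings_k}$ refines $\IM{k}{\Primes}$.

\begin{theorem}\label{thm:main}
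For every $\varepsilon>0$ there is a constant $c$ with the following property. For every $k\geq2$ there are structures $\mfA\IM{k}{\Rings_k}\mfB$ with at most $k^c$ elements, of each of these kinds:
\begin{enumerate}
\item 3SAT instances with $\val(\mfA)=1$ and $\val(\mfB)\leq 7/8+\varepsilon$;
\item 3XOR instances with $\val(\mfA)\geq1-\varepsilon$ and $\val(\mfB)\leq 1/2+\varepsilon$;
\item graphs whose vertex cover numbers differ by a factor of at least $7/6-\varepsilon$;
\item graphs whose independence numbers differ by a factor of at least $1/\varepsilon$.
\end{enumerate}
\end{theorem}

Following Lichter, we use equations modulo a power $q$ of two and \emph{twist} them by adding $q/2$ to the right-hand side. Section~\ref{sec:grid} shows that one twist is invisible in the system that prescribes the row and column sums of a matrix of polynomial size. Section~\ref{sec:many} builds a sparse, overdetermined system that contains a copy of this grid for \emph{each} of its equations. We can then twist the equations one after another. Equivalence is transitive, so the dimension does not decrease, while the twists accumulate to a constant gap. Section~\ref{sec:boolean} reduces the alphabet to constant size and amplifies the gap.

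Throughout, $\ell$ is a positive integer and
\[
  K=2^\ell-1,\qquad N=4^\ell,\qquad Q=8^\ell,\qquad q=2Q .
\]

\section{Hiding one twist in a grid}
\label{sec:grid}

Let $R$ and $C$ be disjoint sets of \emph{rows} and \emph{columns}, jointly called \emph{lines}, and let $r\in R$ be a distinguished row. Put $\Gamma=\Z_q^{R\times C}$. For $g\in\Gamma$ and a line $v$, let $g(v)\in\Z_q$ be the sum of the entries of $g$ on $v$. Given a set $I$ of lines, we call $g$ \emph{$I$-good with charge $d$} if $g(v)=d\cdot[v=r]$ for all $v\in I$. Here $[v=r]$ is $1$ if $v=r$ and $0$ otherwise.

\subparagraph{Designs.}
We write elements of a group ring $\Lambda[\Gamma]$ as polynomials $\mu=\sum_g\mu_g t^g$ in variables $t_{ij}$ with $t_{ij}^q=1$. Such an element has \emph{degree $d$ at $v$} if $g(v)=d$ whenever $\mu_g\neq0$. Degrees add under multiplication. The \emph{restriction} $\mu|_I$ is obtained by setting $t_{ij}=1$ whenever $i,j\notin I$. Restriction is a ring homomorphism and preserves degrees at lines of $I$.

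A \emph{design of level $\kappa$ and charge $d$} is an element $\mu$ with coefficient sum $1$ such that, for every set $I$ of at most $\kappa$ lines, $\mu|_I$ is a linear combination of elements that are $I$-good with charge~$d$.

Designs take over the role of Lichter's blurers. The next lemma is a variant of the Nullstellensatz lower bound of Beame and Riis~\cite{BR98} for the bijective pigeonhole principle (see also~\cite{Rii26}). Like theirs, our recursion quadruples the size in order to double the level. We allow arbitrary matrices in place of matchings, which permits a short proof.

\begin{lemma}\label{lem:design}
If $|R|=|C|=N$, then $\Z_{2^\ell}[\Gamma]$ contains a design of level $K$ and charge $Q$.
\end{lemma}

\begin{proof}
We first work over $\F_2$. There, every element $f$ with coefficient sum $1$ satisfies $f^q=1$. The polynomial $\maj(x_1,x_2,x_3)=x_1x_2+x_1x_3+x_2x_3$ is homogeneous of degree two, commutes with squaring, and equals $x^2$ whenever two of its arguments equal $x$.

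For $R=\{r\}$ and $C=\emptyset$, the element $1$ is a design of level $0$ and charge $1$. Given a design $\mu$ of level $\kappa$ and charge $d$, we construct one of level $2\kappa+1$ and charge $4d$. For each old row $i$ add three new columns $i_1,i_2,i_3$, and for each old column $j$ add three new rows $j_1,j_2,j_3$. The \emph{block} of an old line $v$ is $\{v,v_1,v_2,v_3\}$. With $a$ and $b$ ranging over $[3]$, define
\[
  \varphi_i=\bigl(\maj_a t_{i,i_a}\bigr)^2,\qquad
  \varphi_j=\bigl(\maj_b t_{j_b,j}\bigr)^2,\qquad
  \psi_{ij}=\maj_a\maj_b\bigl(t_{i,i_a}\,t_{j_b,i_a}^{-1}\,t_{j_b,j}\bigr).
\]
All these elements have coefficient sum $1$. Moreover, $\psi_{ij}$ has degree $4$ at $i$ and at $j$, and degree $0$ at every other line. Let
\[
  \mu'=\varphi_r^{\,d}\cdot\mu\bigl(t_{ij}\mapsto\psi_{ij}\,\varphi_i^{-1}\varphi_j^{-1}\bigr).
\]
The substitution respects the relations $t_{ij}^q=1$, and $\mu'$ has coefficient sum $1$.

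Let $I'$ be a set of at most $2\kappa+1$ lines, and write a bar for restriction to $I'$. Let $I$ be the set of old lines whose block has at least two members in $I'$. Then $|I|\leq\kappa$. We claim that
\begin{equation}\label{eq:light}
  \bar\psi_{ij}=\bar\varphi_i\,\bar\varphi_j\qquad\text{whenever }i,j\notin I .
\end{equation}
Put $x_a=\bar t_{i,i_a}$, $y_b=\bar t_{j_b,j}$, $z_{ab}=\bar t_{j_b,i_a}^{\,-1}$, and $y=\maj_b y_b$. Consider an index $a$ with $i_a\notin I'$. If no $j_b$ lies in $I'$, then $z_{ab}=1$ for all $b$. If some $j_b$ lies in $I'$, then $j\notin I'$, and $z_{ab}=y_b=1$ for the other two values of $b$. In both cases $\maj_b(x_az_{ab}y_b)=x_a^2\,y$. If no $i_a$ lies in $I'$, this gives $\bar\psi_{ij}=(\maj_a x_a)^2y^2$, as claimed. Otherwise $i\notin I'$, and $x_a=1$ for the two indices with $i_a\notin I'$. Then $\bar\psi_{ij}=y^2$ and $\bar\varphi_i=1$. This proves~\eqref{eq:light}.

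By~\eqref{eq:light}, we may replace $\mu$ by $\mu|_I$ when computing $\bar\mu'$. Hence $\bar\mu'$ is a sum of terms
\[
  \prod_{i,j}\bar\psi_{ij}^{\,g_{ij}}\cdot\prod_{v\notin I}\bar\varphi_v^{\,d[v=r]-g(v)},
\]
where $g$ is $I$-good with charge $d$ and $i,j,v$ range over old lines. The factors for $v\in I$ are absent because their exponents vanish. Let $v\notin I$. If $v\notin I'$, then $\bar\varphi_v=1$. If $v\in I'$, then $\bar\varphi_v$ has degree $4$ at $v$ and degree $0$ at all other lines of $I'$. So each term has degree $0$ at the new lines in $I'$. At an old line $v\in I'$, its degree is $4g(v)$ if $v\in I$, and $4g(v)+4(d[v=r]-g(v))$ otherwise. Both expressions equal $4d[v=r]$. Thus $\mu'$ is the required design.

After $\ell$ steps we have a design of level $K$ and charge $4^\ell$ on $4^\ell$ lines. We add unused lines until $|R|=|C|=N$. Finally, take any lift $\tilde\mu\in\Z_{2^\ell}[\Gamma]$ of this design. For $|I|\leq K$ we have $\tilde\mu|_I=f+2f'$, where $f$ has degree $4^\ell[v=r]$ at each $v\in I$. Since $(f+2f')^{2^\ell}=f^{2^\ell}$ modulo $2^\ell$, the element $\tilde\mu^{2^\ell}$ has the required degrees for charge $8^\ell$. Its coefficient sum is the $2^\ell$-th power of an odd number, and so equals $1$.
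\end{proof}

\subparagraph{From designs to invertible maps.}
From now on $|R|=|C|=N$, and ``good'' refers to charge~$Q$. Let $\Gamma_0\leq\Gamma$ consist of the matrices all of whose line sums are zero. Two matrices \emph{agree on $I$} if they have the same entries on all lines of $I$.

\begin{lemma}\label{lem:extend}
Let $I\subseteq I'$ be sets of at most $K$ lines.
\begin{enumerate}
\item The difference of two $I$-good matrices agrees on $I$ with an element of $\Gamma_0$.
\item There is an $I$-good matrix, and every $I$-good matrix agrees on $I$ with an $I'$-good one.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a row $i_0$ and a column $j_0$ outside $I'$. The difference in the first statement has sum zero on the lines of $I$. Correct the sums of the rows $i\notin I\cup\{i_0\}$ by changing the entries $(i,j_0)$. Then correct the sums of the columns $j\notin I$ by changing the entries $(i_0,j)$. The total sum is now zero, so row $i_0$ has sum zero as well.

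For the second statement, the matrix whose only non-zero entry is $Q$ at $(r,j_0)$ is $I'$-good. By the first statement, adding a suitable element of $\Gamma_0$ makes it agree on $I$ with any given $I$-good matrix.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $\mfA$ and $\mfB$ have the same universe $\Omega$, on which $\Gamma$ acts. Suppose that each $\omega\in\Omega$ is assigned a set $\sigma(\omega)$ of at most $s$ lines, where $s\geq1$, and that this set depends only on the orbit of $\omega$. For a tuple $\bar a$, let $\sigma(\bar a)$ be the union of the sets of its entries. Assume that
\begin{enumerate}
\item if $g$ agrees with $0$ on $\sigma(\omega)$, then $g\omega=\omega$; and
\item if $g$ is $\sigma(\bar a)$-good, then $(\mfA,\bar a)$ and $(\mfB,g\bar a)$ have the same atomic type.
\end{enumerate}
Then $\mfA\IM{k}{\Rings_k}\mfB$ whenever $2sk\leq K$.
\end{lemma}

\begin{proof}
Every set of lines below comes from at most $2k$ elements, so Lemma~\ref{lem:extend} applies to it.

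For $\bar c\in\Omega^k$, form one class from the orbit $\Gamma_0\bar c$ in $\mfA$ and the orbit $\Gamma_0g\bar c$ in $\mfB$, where $g$ is $\sigma(\bar c)$-good. By Lemma~\ref{lem:extend}, the second orbit does not depend on $g$. We obtain a partition that refines atomic types, and each of its classes meets both structures. We show that it is stable. Simultaneous similarity is an equivalence relation, so it suffices to verify~\eqref{eq:similar} for pairs $(\mfA,\bar c)$ and $(\mfB,g_0\bar c)$ in which $g_0$ is $\sigma(\bar c)$-good.

Fix $\gamma\colon[2m]\to[k]$. Let $\bar a$ be the part of $\bar c$ outside the positions $\gamma$, and let $\bar b=g_0\bar a$. Since $\Gamma$ is Abelian, $\bar a$ and $\bar b$ have the same stabiliser $H$ in $\Gamma_0$. For $I\supseteq\sigma(\bar a)$, call $g$ \emph{$I$-admissible} if it is $I$-good and $g\bar a=\bar b$. Such elements exist by Lemma~\ref{lem:extend}.

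Let $M$ and $M'$ be the matrices of one class on the two sides. If either of them is non-zero, then applying an admissible element or its inverse shows that both are. In that case $M$ is the indicator matrix of an $H$-orbit $Y\subseteq O\times O'$, where $O$ and $O'$ are $\Gamma$-orbits on $\Omega^m$. The matrix $M'$ is the indicator matrix of $gY$, for any $I$-admissible $g$ with $I=\sigma(\bar a)\cup\sigma(O)\cup\sigma(O')$. Regard $M$ and $M'$ as $O\times O'$ matrices, and write $[f]_O$ for the matrix by which an element $f$ of the group ring acts on $O$. Then
\begin{equation}\label{eq:intertwine}
  [f]_O\cdot M=M'\cdot[f]_{O'}
  \quad\text{for every linear combination $f$ of $I$-admissible elements.}
\end{equation}
We take $S$ to be block diagonal. Its blocks $S_O$ must be invertible, must not depend on the class, and must satisfy $S_OM=M'S_{O'}$. As $k\leq2^\ell$, every ring in $\Rings_k$ is the product of a $\Z_{2^\ell}$-algebra and a $\Z[1/2]$-algebra, either of which may be zero. So two cases remain.

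\emph{The ring $\Z_{2^\ell}$.}
Let $\mu$ be the design of Lemma~\ref{lem:design}. Its coefficient sum is $1$, so there is a tuple $\bar b'$ for which $\sum_{g:\,g\bar a=\bar b'}\mu_g$ is odd. This sum is unchanged when $\mu$ is restricted to $\sigma(\bar a)$. Hence $\bar b'$ is the image of $\bar a$ under a $\sigma(\bar a)$-good element, and $\bar b=z\bar b'$ for some $z\in\Gamma_0$. The element $t^z\mu$ is again a design, so we may assume that $\bar b'=\bar b$. Define
\[
  S_O=\Bigl[\;\sum_{g:\,g\bar a=\bar b}\mu_g\,t^g\Bigr]_O .
\]
The element in brackets has odd coefficient sum. It is therefore a unit modulo $2$, and hence a unit of $\Z_{2^\ell}[\Gamma]$. For a given class, replacing $\mu$ by $\mu|_I$ changes neither $S_O$ nor $S_{O'}$. After this replacement only $I$-admissible elements occur, and~\eqref{eq:intertwine} applies.

\emph{The ring $\Z[1/2]$.}
Here we average over subgroups, in the spirit of the use of Maschke's theorem in~\cite{DGP19}. List the $\Gamma$-orbits on $\Omega^m$ as $O_1,O_2,\dots$, and let $H_i$ be the pointwise stabiliser of $O_i$ in $H$. Put
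\[
  e_i=\frac1{|H_i|}\sum_{h\in H_i}t^h,\qquad f_i=e_i\prod_{j<i}(1-e_j).
\]
The $f_i$ are orthogonal idempotents. Their sum $1-\prod_j(1-e_j)$ acts as the identity on every orbit. Let $I_i=\sigma(\bar a)\cup\sigma(O_i)$ and fix an $I_i$-admissible element $g_i$. For each orbit $O$ choose an $(I_i\cup\sigma(O))$-admissible element $g_{i,O}$ that agrees with $g_i$ on $I_i$. Define
\[
  S_O=\sum_i\,[f_i\,t^{g_{i,O}}]_O .
\]
This matrix has the inverse $\sum_i[f_i\,t^{-g_{i,O}}]_O$.

The matrix $S_O$ does not depend on the choice of the $g_{i,O}$. Indeed, the difference of two choices agrees on $I_i\cup\sigma(O)$ with some $z\in\Gamma_0$. This $z$ agrees with $0$ on $I_i$, so $z\in H_i$ and $f_it^z=f_i$. For a given class we may therefore take $g_{i,O}=g_{i,O'}$ to be $(I_i\cup I)$-admissible. Adding elements of $H$ preserves admissibility, so~\eqref{eq:intertwine} applies again.
\end{proof}

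\section{Hiding many twists}
\label{sec:many}

We first construct a sparse system in which an error in any one equation can be moved to each of $N$ disjoint places. The error is pushed along a tree, as in the local correction of expander codes by Hemenway, Ostrovsky, and Wootters~\cite{HOW15}. The trees come from the usual greedy construction for large girth.

For a family $E$ of three-element subsets of a set $V$, define $\partial\colon\Z^V\to\Z^E$ by $(\partial y)(a)=\sum_{u\in a}y(u)$. We write $\one_e$ for the unit vector at $e$.

\begin{lemma}\label{lem:repair}
There are a set $V$ and a family $E$ of triples covering $V$, with $4|V|\leq|E|\leq2^{O(\ell)}$, such that the following holds. For every $e\in E$ there are $y_1,\dots,y_N\in\Z^V$ for which the vectors $d_i=\one_e-\partial y_i$ have pairwise disjoint supports.
\end{lemma}

\begin{proof}
Let $h=2\ell$, so that $N=2^h$. Start with $n_0=5\cdot49^{2h}$ vertices and no triples. Repeatedly add a triple of vertices that have degree less than $24$ and pairwise distance greater than $4h$ in the incidence graph. While there are fewer than $4n_0$ triples, more than $n_0/2$ vertices have degree less than $24$. At most $49^{2h}$ vertices lie within distance $4h$ of a given one. So we can continue until there are $4n_0$ triples. We then delete isolated vertices. The incidence graph has no cycle of length at most $4h+2$.

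Fix $e\in E$. The ball of radius $2h$ around $e$ is a tree, which we root at $e$. For each triple $a$ of depth less than $2h$, choose two distinct children $v(a,0),v(a,1)\in V$. For binary words $w$ of length at most $h$ we define $y_w$, and put $d_w=\one_e-\partial y_w$. For the empty word let $y_w=0$, and for $b\in\{0,1\}$ let
\[
  y_{wb}=y_w+\sum_a d_w(a)\,\one_{v(a,b)} .
\]
This step cancels the entry of $d_w$ at each triple $a$, and creates entries only at the children of $v(a,b)$. By induction, $d_w$ is supported on triples of depth $2|w|$ whose path from the root follows the choices in $w$. The $2^h$ words of length $h$ therefore give disjoint supports.
\end{proof}

\subparagraph{The product system.}
We take the product of this system with itself, as in the hypergraph product codes of Tillich and Z\'emor~\cite{TZ14}. The set of variables is the disjoint union $X=(V\times E)\cup(E\times V)$, and the set of equations is $F=E\times E$. Define $D\colon\Z_q^X\to\Z_q^F$ by
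\[
  (Dx)(a,b)=\sum_{u\in a}x(u,b)+\sum_{u\in b}x(a,u).
\]
Each equation of a system $Dx=\lambda$ has six distinct variables, each variable occurs in some equation, and $|X|\leq|F|/2$.

\begin{lemma}\label{lem:far}
There is $\lambda^*\in\{0,Q\}^F$ such that no $x\in\Z_q^X$ satisfies more than a fraction $15/16$ of the equations $Dx=\lambda^*$.
\end{lemma}

\begin{proof}
Let $F'$ be obtained from $F$ by deleting $\lfloor|F|/16\rfloor$ equations. By the entropy bound on binomial coefficients, there are at most $2^{0.34|F|}$ choices for $F'$. The restrictions of the vectors $Dx$ to $F'$ form an Abelian group with $|X|$ generators. Such a group has at most $2^{|X|}$ elements of order at most two. Hence at most $2^{|X|+|F|/16}$ vectors in $\{0,Q\}^F$ coincide on $F'$ with some $Dx$. Since $0.34+1/2+1/16<1$, some vector does not do so for any $F'$.
\end{proof}

We shall turn these systems into structures in several ways. The following definition collects the properties that we need.

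\begin{definition}\label{def:local}
A family $(\mfA_\lambda)_{\lambda\in\Z_q^F}$ of structures on a common universe $\Omega$ is \emph{$s$-local} if $\Z_q^X$ acts on $\Omega$, and each $\omega\in\Omega$ has a set $\eqs(\omega)\subseteq F$ of at most $s$ equations, depending only on its orbit, such that
\begin{enumerate}
\item each $x\in\Z_q^X$ acts as an isomorphism from $\mfA_\lambda$ to $\mfA_{\lambda+Dx}$;
\item if $x$ vanishes on all variables of the equations in $\eqs(\omega)$, then $x$ fixes $\omega$; and
\item the atomic type of a tuple $\bar a$ in $\mfA_\lambda$ depends on $\lambda$ only through its values on $\bigcup_i\eqs(a_i)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:local}
Let $(\mfA_\lambda)$ be $s$-local, where $s\geq1$ and $4sk\leq K$. Then $\mfA_0\IM{k}{\Rings_k}\mfA_\lambda$ for every $\lambda\in\{0,Q\}^F$.
\end{theorem}

\begin{proof}
By transitivity, it suffices to show that $\mfA_\lambda\IM{k}{\Rings_k}\mfA_{\lambda+Q\one_{(e,f)}}$ for every $\lambda$ and every equation $(e,f)$. Apply Lemma~\ref{lem:repair} to $e$, and index the resulting vectors $y_i,d_i$ by the rows $i\in R$. Apply it to $f$, and index the resulting vectors $y'_j,d'_j$ by the columns $j\in C$. Define a homomorphism $g\mapsto x_g$ from $\Gamma$ to $\Z_q^X$ by
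\[
  x_g(u,b)=\sum_{i,j}g_{ij}\,y_i(u)\,d'_j(b),\qquad
  x_g(a,u)=-\sum_{i,j}g_{ij}\,d_i(a)\,y'_j(u).
\]
Through this homomorphism, $\Gamma$ acts on $\Omega$. We have $\partial y_i=\one_e-d_i$ and $\partial y'_j=\one_f-d'_j$. The products $d_i(a)d'_j(b)$ therefore cancel in $Dx_g$, which leaves
\begin{equation}\label{eq:boundary}
  (Dx_g)(a,b)=\one_e(a)\sum_{j\in C}g(j)\,d'_j(b)\;-\;\one_f(b)\sum_{i\in R}g(i)\,d_i(a).
\end{equation}

Let $\sigma(a,b)$ consist of the rows $i$ with $d_i(a)\neq0$ and the columns $j$ with $d'_j(b)\neq0$. The supports are disjoint, so there is at most one such row and at most one such column. If $g$ agrees with $0$ on $\sigma(a,b)$, then $x_g$ vanishes on the six variables of the equation $(a,b)$. If $g$ is $\sigma(a,b)$-good, then~\eqref{eq:boundary} gives
\[
  (Dx_g)(a,b)=\theta(a,b),\qquad\text{where }\theta(a,b)=-Q\,d_r(a)\,\one_f(b).
\]

Now let $\sigma(\omega)$ be the union of the sets $\sigma(a,b)$ for $(a,b)\in\eqs(\omega)$. It contains at most $2s$ lines, and the first hypothesis of Lemma~\ref{lem:grid} holds. For the second, let $g$ be $\sigma(\bar a)$-good. The atomic type of $\bar a$ in $\mfA_\lambda$ equals that of $g\bar a$ in $\mfA_{\lambda+Dx_g}$. This in turn equals the atomic type of $g\bar a$ in $\mfA_{\lambda+\theta}$, because $Dx_g$ and $\theta$ coincide on the relevant equations. So Lemma~\ref{lem:grid} gives $\mfA_\lambda\IM{k}{\Rings_k}\mfA_{\lambda+\theta}$.

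Finally, let $x(u,f)=Qy_r(u)$ for $u\in V$, and let $x$ vanish elsewhere. Then $\theta=-Q\one_{(e,f)}+Dx$. As $-Q=Q$ in $\Z_q$, the structure $\mfA_{\lambda+\theta}$ is isomorphic to $\mfA_{\lambda+Q\one_{(e,f)}}$.
\end{proof}

\section{From equations to Boolean constraints}
\label{sec:boolean}

It remains to construct local families of polynomial size whose values at $0$ and at $\lambda^*$ differ. A long code over $\Z_q$ would have exponential size, so we reduce the alphabet first.

\subparagraph{A constant alphabet.}
Let $\zeta=\exp(2\pi\mathrm{i}/q)$, and let $\Sigma$ be the set of complex $256$th roots of unity. The set of \emph{cells} is $\Cells=X\times\Z_q\times\Z_q$. For a solution $x$, the cell $(v,a,b)$ is meant to hold an element of $\Sigma$ nearest to $\zeta^{ax(v)+b}$.

A \emph{test} $\tau$ consists of an equation $e\in F$, with variables $v_1,\dots,v_6$ in a fixed order, an element $a\in\Z_q\setminus\{0\}$, and elements $a_i,b_i,b'_i\in\Z_q$ for $i\in[6]$. Let $\Tests$ be the set of tests. The test reads values $z_i,z'_i\in\Sigma$ from the twelve distinct cells $(v_i,a_i+a,b_i)$ and $(v_i,a_i,b'_i)$, respectively. It accepts if $\operatorname{Re}\Theta\geq0.98$, where
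\[
  \Theta=\zeta^{-\rho}\prod_{i=1}^6 z_i\,\overline{z'_i},
  \qquad \rho=a\lambda(e)+\sum_{i=1}^6(b_i-b'_i).
\]
Let $P_\lambda(\tau)\subseteq\Sigma^{12}$ be the set of accepted tuples. It is non-empty, and depends on $\lambda$ only through $\lambda(e)$.

An element $x\in\Z_q^X$ acts on cells by $(v,a,b)\mapsto(v,a,b-ax(v))$. It acts on tests by subtracting $(a_i+a)x(v_i)$ from $b_i$ and $a_ix(v_i)$ from $b'_i$. Then $x\tau$ reads the images of the cells of $\tau$, in the same order. Replacing $(\lambda,\tau)$ by $(\lambda+Dx,x\tau)$ leaves $\rho$ unchanged, so
\begin{equation}\label{eq:equivariant}
  P_{\lambda+Dx}(x\tau)=P_\lambda(\tau).
\end{equation}

\begin{lemma}\label{lem:alphabet}
For $\lambda=0$, some assignment $\Cells\to\Sigma$ passes all tests. For $\lambda=\lambda^*$, every assignment fails at least a fraction $1/50$ of the tests.
\end{lemma}

\begin{proof}
For $\lambda=0$, give $(v,a,b)$ a value nearest to $\zeta^b$. The argument of $\Theta$ is then at most $12\pi/256$ in absolute value, and $\cos(12\pi/256)>0.98$.

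For $\lambda=\lambda^*$ we use Fourier analysis, as in linearity testing~\cite{BCHKS96}. Given an assignment $z$, put $\psi_v(a)=\Ex_b\,z(v,a,b)\zeta^{-b}$ and expand $\psi_v(a)=\sum_{\xi\in\Z_q}\hat\psi_v(\xi)\zeta^{a\xi}$. Let $p_v(\xi)=|\hat\psi_v(\xi)|^2$. Since $|\psi_v|\leq1$, we have $\sum_\xi p_v(\xi)\leq1$. Moreover,
\[
  \Ex_{a'}\,\psi_v(a'+a)\overline{\psi_v(a')}=\sum_\xi p_v(\xi)\zeta^{a\xi}.
\]
Hence the mean of $\Theta$ over the tests of an equation $e$ is
\[
  \sum_{\xi_1,\dots,\xi_6}\;\prod_{i=1}^6p_{v_i}(\xi_i)\cdot
  \Ex_{a\neq0}\,\zeta^{a(\xi_1+\dots+\xi_6-\lambda^*(e))}.
\]
The last factor is $1$ if $\sum_i\xi_i=\lambda^*(e)$, and $-1/(q-1)$ otherwise. Choose the values $x(v)$ independently at random, with $\Pr[x(v)=\xi]\geq p_v(\xi)$. The displayed sum is at most the probability that $x$ satisfies $e$. By Lemma~\ref{lem:far}, the mean of $\Theta$ over all tests is at most $15/16$. If a fraction $\phi$ of the tests fail, then $0.98(1-\phi)-\phi\leq15/16$, and so $\phi>1/50$.
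\end{proof}

\subparagraph{Repetition.}
The next two steps are H\aa stad's reductions~\cite{Has01}, simplified by Khot's smooth form of repetition~\cite{Kho02}. Atserias and Dawar~\cite{AD19} showed that reductions of this kind can be carried out symmetrically. We give the details, since we need locality and since our cells occur in unboundedly many tests.

Consider the following game. One prover receives a random test $\tau$ and must answer with a member of $P_\lambda(\tau)$. The other receives a random one of its twelve cells and answers with an element of $\Sigma$. They win if the answers are consistent. For $\lambda=\lambda^*$, the value of this game is at most $1-1/600$. Raz's theorem~\cite{Raz98} states that the $t$-fold parallel repetition of a two-prover game of value at most $v<1$ has value at most $\kappa^t$, where $\kappa<1$ depends only on $v$ and on the size of the answer sets. In our case $\kappa$ is an absolute constant.

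Let $\eta\leq1/2$ be the reciprocal of a positive integer. Choose positive integers $M$, $J$ and $t$, depending only on $\eta$, with
\[
  (1-\eta)^{M/2}\leq\eta,\qquad J\geq M^2/\eta,\qquad M\kappa^t\leq\eta^2,
\]
and put $T=tJ$. A \emph{question} is a tuple $U\in(\Tests\cup\Cells)^T$. Its set of \emph{labels} $L(U)$ is the product of $P_\lambda(\tau)$ for each test $\tau$ in $U$ and of $\Sigma$ for each cell in $U$. Replacing each $P_\lambda(\tau)$ by $\Sigma^{12}$ gives a larger set $L^+(U)$, which does not depend on $\lambda$. We fix an order on $\Sigma$ and order these sets lexicographically.

Pick $W\in\Tests^T$ uniformly. In each of its $t$ consecutive groups of $J$ positions, choose one position uniformly and replace the test there by a random one of its cells. This gives a question $U$ and a projection $\pi\colon L(W)\to L(U)$, with the following two properties.
\begin{description}
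\item[Soundness.] If $\lambda=\lambda^*$, then any choice of labels $y_W\in L(W)$ and $y_U\in L(U)$ satisfies $\pi(y_W)=y_U$ with probability at most $\kappa^t$. Indeed, fixing the chosen positions and the tests at all other positions leaves the $t$-fold repeated game.
\item[Smoothness.] For fixed $W$, the map $\pi$ is injective on any given set of at most $M$ labels with probability at least $1-\eta$. Indeed, two distinct labels differ at some position, and this position is chosen with probability $1/J$.
\end{description}

\subparagraph{Long codes.}
Boolean values are $\pm1$, and $-1$ means true. We introduce a variable $(h,U,f)$ for each $h\in[3]$, each question $U$, and each $f\colon L^+(U)\to\{\pm1\}$. A function $f\colon L(U)\to\{\pm1\}$ determines a literal $\langle h,U,f\rangle$ as follows. Let $s$ be the value of $f$ at the least element of $L(U)$, and let $f^+$ be the extension of $sf$ by $1$ to $L^+(U)$. The literal is $s$ times the variable $(h,U,f^+)$. In particular, $\langle h,U,-f\rangle=-\langle h,U,f\rangle$.

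To generate a constraint, pick $W$, $U$ and $\pi$ as above. Pick uniform functions $f\colon L(U)\to\{\pm1\}$ and $g\colon L(W)\to\{\pm1\}$. Pick $\nu\colon L(W)\to\{\pm1\}$ with independent values, each equal to $-1$ with probability $\eta$. The constraint is on the literals $\langle1,U,f\rangle$, $\langle2,W,g\rangle$ and $\langle3,W,g\chi\rangle$, whose variables are distinct.
\begin{itemize}
\item For 3XOR, let $\chi(y)=f(\pi(y))\nu(y)$. The product of the three literals must be $1$.
\item For 3SAT, let $\chi(y)=-1$ if $f(\pi(y))=1$, and $\chi(y)=\nu(y)$ otherwise. At least one of the three literals must be $-1$.
\end{itemize}
We sample $f$, $g$ and $\nu$ on the sets $L^+$ and then restrict them. All random choices after $W$ can thus be read off a uniform seed from a finite set that depends only on $\eta$. The instance has one constraint for each pair of a tuple $W$ and a seed. This defines instances $\mfA^{\mathrm{XOR}}_\lambda$ and $\mfA^{\mathrm{SAT}}_\lambda$.

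\begin{lemma}\label{lem:longcode}
Both families are $T$-local, and for fixed $\eta$ their structures have $2^{O(\ell)}$ elements. Moreover,
\begin{align*}
  \val(\mfA^{\mathrm{XOR}}_0)&\geq1-\eta, & \val(\mfA^{\mathrm{XOR}}_{\lambda^*})&\leq\tfrac12+\tfrac32\eta,\\
  \val(\mfA^{\mathrm{SAT}}_0)&=1, & \val(\mfA^{\mathrm{SAT}}_{\lambda^*})&\leq\tfrac78+\tfrac58\eta.
\end{align*}
\end{lemma}

\begin{proof}
Each element consists of a question and a tag from a set that depends only on $\eta$. The size bound follows, since $|\Tests|$ and $|\Cells|$ are at most $|F|q^{19}$.

Let $\Z_q^X$ act on the question and fix the tag. The set $\eqs(\omega)$ contains the equation of each test in the question and, for each cell $(v,a,b)$ in it, one fixed equation in which $v$ occurs. This gives the second condition of Definition~\ref{def:local}. The variables and the signs or parity of a constraint are determined by $W$, the seed, and the sets $P_\lambda(\tau)$ for $\tau$ in $W$. This gives the third condition and, by~\eqref{eq:equivariant}, the first.

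For $\lambda=0$, Lemma~\ref{lem:alphabet} yields labels $y_U$ for all questions such that always $\pi(y_W)=y_U$. Give the variable $(h,U,f)$ the value $f(y_U)$. Then every clause holds, and a parity constraint holds whenever $\nu(y_W)=1$.

Now let $\lambda=\lambda^*$ and fix an assignment. The literals with $h=1,2,3$ define odd functions $A=A_U$, $B=B_W$ and $C=C_W$. Their Fourier coefficients are indexed by sets $\alpha\subseteq L(U)$ and $\beta\subseteq L(W)$, and vanish at the empty set. The numbers $w_\beta=(\hat B_\beta^2+\hat C_\beta^2)/2$ depend only on $W$, sum to $1$, and satisfy $|\hat B_\beta\hat C_\beta|\leq w_\beta$.

Label $U$ by a uniform element of a set $\alpha$ chosen with probability $\hat A_\alpha^2$. Label $W$ by a uniform element of a set $\beta$ chosen with probability $w_\beta$. If $\alpha\subseteq\pi(\beta)$, the two labels are consistent with probability at least $1/|\beta|$. Soundness therefore gives
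\begin{equation}\label{eq:decode}
  \Ex_{W,U}\sum_{|\beta|<M}w_\beta\sum_{\alpha\subseteq\pi(\beta)}\hat A_\alpha^2\;\leq\;M\kappa^t\;\leq\;\eta^2 .
\end{equation}

For both kinds of constraints,
\[
  \Ex_{g,\nu}\,B(g)C(g\chi)=\sum_\beta\hat B_\beta\hat C_\beta\,p_\beta(f),
  \qquad\text{where } p_\beta(f)=\Ex_\nu\prod_{y\in\beta}\chi(y).
\]
The function $p_\beta$ is a product of one factor for each $x\in\pi(\beta)$. This factor depends only on $f(x)$. Its absolute value is at most $1$, and at most $1-2\eta$ when $f(x)=-1$. Hence $\Ex_fp_\beta(f)^2\leq(1-\eta)^{|\pi(\beta)|}$. By the Cauchy--Schwarz inequality,
\[
  \bigl|\Ex_fA(f)p_\beta(f)\bigr|\leq(1-\eta)^{|\pi(\beta)|/2}\Bigl(\sum_{\alpha\subseteq\pi(\beta)}\hat A_\alpha^2\Bigr)^{1/2}.
\]
If $|\beta|\geq M$, then smoothness gives $|\pi(\beta)|\geq M$ with probability at least $1-\eta$. So these sets contribute at most $2\eta$ to $|\Ex\,A(f)B(g)C(g\chi)|$. The remaining sets contribute at most $\eta$, by~\eqref{eq:decode} and Cauchy--Schwarz. Thus $|\Ex\,ABC|\leq3\eta$. For 3XOR the satisfied fraction is $(1+\Ex\,ABC)/2$, which proves the bound.

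For 3SAT the satisfied fraction is $1-\frac18\Ex\,(1+A)(1+B)(1+C)$. Both $(f,g)$ and $(f,g\chi)$ are pairs of independent uniform functions. So the terms $A$, $B$, $C$, $AB$ and $AC$ have mean zero. It remains to bound the term $BC$. If $\pi$ is injective on $\beta$, then $\Ex_fp_\beta(f)=(-\eta)^{|\beta|}$. If $|\pi(\beta)|\geq M$, then $|\Ex_fp_\beta(f)|\leq(1-\eta)^{M/2}\leq\eta$. For each non-empty $\beta$, smoothness shows that one of these cases occurs with probability at least $1-\eta$. Hence $|\Ex\,BC|\leq2\eta$, and the satisfied fraction is at most $7/8+5\eta/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each family below is $s$-local and has structures with $2^{O(\ell)}$ elements, where $s$ and the implied constant depend only on $\varepsilon$. Given $k$, choose the least $\ell$ with $2^\ell-1\geq4sk$. The structures then have at most $k^c$ elements. By Theorem~\ref{thm:local}, the members of the family at $0$ and at $\lambda^*$ are $\IM{k}{\Rings_k}$-equivalent.

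The first two statements now follow from Lemma~\ref{lem:longcode} with $\eta\leq\varepsilon/2$.

For the third, we use the conflict graph $G_\lambda$ of $\mfA^{\mathrm{XOR}}_\lambda$, as in~\cite{FGLSS96,Has01}. A vertex is a constraint together with values for its first two variables. These values extend uniquely to an assignment that satisfies the constraint. Two vertices are adjacent if their assignments disagree on some variable. Let $\Z_q^X$ act on the constraint of a vertex, and give the vertex the equations of that constraint. Then $(G_\lambda)$ is $T$-local. If there are $m$ constraints, $G_\lambda$ has $4m$ vertices and independence number $m\cdot\val(\mfA^{\mathrm{XOR}}_\lambda)$. So the ratio of the vertex cover numbers of $G_{\lambda^*}$ and $G_0$ is at least
\[
  \frac{7/2-3\eta/2}{3+\eta}\geq\frac76-\eta .
\]

For the fourth, take $\eta=1/10$. The independence number of $G_{\lambda^*}$ is then at most $3/4$ of that of $G_0$. Choose $p\geq1$ with $(3/4)^p\leq\varepsilon$. The $p$-th lexicographic powers of the graphs $G_\lambda$ form a $pT$-local family under the componentwise action, and the independence number is multiplicative under lexicographic products.
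\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} has consequences for isomorphism testing and for definability. The first answers the question from~\cite{DGL21} and excludes the polylogarithmic upper bound considered in~\cite{DGP19}.

\begin{corollary}
The invertible-map test over all primes needs dimension $n^{\Omega(1)}$ to distinguish non-isomorphic graphs with at most $n$ vertices. For any fixed factor, this remains true for pairs of graphs whose independence numbers differ by at least that factor.
\end{corollary}

The second follows with Theorem~\ref{thm:logic} and needs no complexity-theoretic assumption.

\begin{corollary}
Let $\varepsilon>0$. No sentence of $\LA^\omega(\Primes)$ or of rank logic separates the satisfiable 3SAT instances from those of value at most $7/8+\varepsilon$, or the 3XOR instances of value at least $1-\varepsilon$ from those of value at most $1/2+\varepsilon$. On instances with at most $n$ elements, either separation in $\LA^k(\Primes)$ requires $k\geq n^{\Omega(1)}$.
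\end{corollary}

These gaps are optimal. No instance has value below $7/8$ or $1/2$, respectively, and rank logic recognises the 3XOR instances of value exactly $1$.

The exponent of $n$ that we obtain is small and depends on $\varepsilon$, and we do not determine its best value. The bound on the characteristic of the rings cannot be removed by our method, because Lemma~\ref{lem:design} has no analogue over $\Z_q$: the mean of such a design would be a matrix whose row sums and column sums have different totals. Whether the same gaps require polynomial dimension when linear algebra over $\Z$ is available is left open.

\end{document}
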